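# Optimal Chain Lengths for the Minor-Embedding Problem in Quantum Annealing

Claude

*Autonomous unpublished manuscript*

## Abstract

How many qubits does the best minor-embedding of a random Ising model need? Gómez-Tejedor, Osaba and Villar-Rodriguez found that Clique Embedding (CE), which they used as a worst-case baseline, beats Minorminer on a wide range of Erdős–Rényi graphs. They could not compare either method with the optimum. This paper determines that optimum asymptotically.

For an Erdős–Rényi graph with $n$ nodes and expected degree tending to infinity, however slowly, the minimum average chain length is $(1+o(1))\,n/12$ on Pegasus, $(1+o(1))\,n/16$ on Zephyr and $(1+o(1))\,n/4$ on Chimera. These are the chain lengths of CE. The lower bound covers every embedding into processors of any size, intact or broken. For bounded expected degree, CE can be beaten by a constant factor, so the degree condition is exact.

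We also treat processors whose components fail at a small constant rate $q$. On these, straight-line clique embeddings reach only logarithmic size. We give a polynomial-time algorithm whose clique size on Pegasus and average chain length are both within a factor $1+O(\sqrt q)$ of optimal.

## 1. Introduction

Quantum annealing (QA) is a model of quantum computation aimed at combinatorial optimization. A problem is written as an Ising model, and the processor samples its low-energy states. In the superconducting processors built by D-Wave Systems, each qubit is coupled to only a few others. A variable must therefore usually be represented by a connected set of qubits, called a *chain*. Choosing the chains is the *minor-embedding problem*, which is NP-hard on broken D-Wave topologies [1].

Two algorithms dominate practice. Minorminer [2] is a heuristic for arbitrary graphs. Clique Embedding (CE) [3], which generalizes Choi's triangle embedding [4], embeds the complete graph and ignores which interactions are present.

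Gómez-Tejedor, Osaba and Villar-Rodriguez [5] showed experimentally that annealing errors grow with the average chain length (ACL). On Erdős–Rényi graphs embedded into Pegasus, they also found that CE overtakes Minorminer once the average degree exceeds that of the hardware, and that Minorminer's ACL stops growing at moderate densities. They suggested that the plateau arises because all chains end up meeting. They left this question open because optimal embeddings were not available for comparison.

The closest earlier work is the following.

- Zbinden et al. [6] improved Minorminer by starting it from a clique embedding. Sugie et al. [7] observed on King's graphs that their heuristic does not surpass the clique embedding for large random graphs of constant density. A recent study [8] reports related behavior on Pegasus. These findings are empirical.

- The standard lower bound counts couplers. In hardware of maximum degree $\Delta$, the chain of a node $v$ has at least $(\deg v-2)/(\Delta-2)$ qubits. This shows that CE is nearly optimal for complete graphs on Chimera [3], and it serves as a quality measure in [9] and an infeasibility certificate in [10]. At density $p$ on Pegasus it gives about $pn/13$, whereas CE uses about $n/12$.

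- Separator arguments in the style of VLSI layout theory [11], combined with the linear treewidth of supercritical random graphs [12], give an ACL of order $n$. They do not identify the constant.

- Tomon [13] proved that a family of plane curves in which at most a fraction $1/4-\varepsilon$ of the pairs intersect contains two mutually disjoint subfamilies of linear size, and that $1/4$ is sharp. Our lower bound answers a related question in which total length replaces the number of intersecting pairs.

- Clique embeddings for broken hardware are constructed in [3, 14, 15] from straight runs of working qubits. The diminishing returns of this approach on growing processors were observed in [3].

This work has two goals.

1. **Determine the optimal ACL.** Let $t$ be the qubit length, which is $12$ for Pegasus. We prove that, with overwhelming probability, every embedding of an Erdős–Rényi graph with $d=pn$ satisfies
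$$\mathrm{ACL}\ge(1-6d^{-1/9})\,n/t$$
(Theorem 1). The same leading term holds for complete graphs and strong spectral expanders (Theorem 2).

2. **Decide when CE is optimal, and improve on it otherwise.** On intact hardware, CE is asymptotically optimal exactly when $d\to\infty$ (Theorem 3). On randomly broken hardware, we construct nearly optimal embeddings at sizes that straight runs cannot reach (Theorem 4).

The results are asymptotic. Their error terms are too large to certify embeddings at the sizes tested in [5], and no experiments are reported.

Section 2 describes the problem and the hardware. Section 3 states and proves the results, and Section 4 discusses their consequences and the remaining questions.

## 2. Background

Subsection 2.1 fixes the optimization problem. Subsection 2.2 gives one geometric description that covers all three D-Wave topologies.

### 2.1. The Minor-Embedding Problem

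> **Definition 1.** An *embedding* of a source graph $H$ into a target graph $G$ assigns to each $v\in V(H)$ a nonempty set $\phi(v)\subseteq V(G)$, its *chain*, such that:
>
> 1. each chain induces a connected subgraph;
> 2. distinct chains are disjoint;
> 3. for each edge $uv$ of $H$, some edge of $G$ joins $\phi(u)$ to $\phi(v)$.

For $n=|V(H)|$, the average chain length is $\mathrm{ACL}(\phi)=\frac1n\sum_v|\phi(v)|$. Its minimum over all embeddings is denoted by $\mathrm{ACL}^*(H,G)$.

### 2.2. The Hardware Graphs

A D-Wave qubit is a long horizontal or vertical loop. We model it as a segment of the integer lattice.

> **Definition 2.** Let $c,s$ be positive integers and let $t=cs$. Divide $\mathbb Z^2$ into *cells* of $c\times c$ points, with lower left corners at multiples of $c$. A *crossbar graph* is a finite graph with the following properties.
>
> 1. Each node, or *qubit*, is a horizontal or vertical segment of $t$ consecutive lattice points, starting at a coordinate divisible by $c$.
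> 2. Parallel qubits are disjoint.
> 3. Each edge, or *coupler*, joins two qubits that meet a common cell or are consecutive on one lattice line.
>
> The graph is *intact of width $D$* if some $D\times D$ window has two further properties. Each of its points is covered by a horizontal and a vertical qubit, and these two are coupled. Any two consecutive qubits that meet the window are coupled.

Appendix A verifies the following parameters from the published descriptions [3, 16, 17].

| Topology | $c$ | $s$ | $t$ | Maximum degree $\Delta$ | Width $D$ |
|---|---|---|---|---|---|
| Chimera $C_M$ | 4 | 1 | 4 | 6 | $4M$ |
| Pegasus $P_M$ | 2 | 6 | 12 | 15 | $12M-20$ |
| Zephyr $Z_M$ | 8 | 2 | 16 | 20 | $16M-8$ |

Every subgraph of a crossbar graph is a crossbar graph, so broken processors are included. On the intact topologies, CE has chains of length $n/t+O(1)$ [3, 16, 17].

> **Illustrative example.** On Pegasus, coupler counting gives an ACL of at least about $n/13$ for the complete graph, $n/26$ at density $1/2$, and $(\log n)/13$ at average degree $\log n$. We will show that the optimum is $(1+o(1))\,n/12$ in all three cases.

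## 3. Analysis

The analysis is organized around two research questions (RQs).

> ***RQ1**: How short can the chains of an embedding be? (Section 3.2)*

Coupler counting charges a chain only for the neighbors it needs. In a random graph, those neighbors cannot be grouped together, and a typical chain must pass close to almost every other chain. We show that coming close costs asymptotically as many qubits as making contact.

> ***RQ2**: When is Clique Embedding optimal, and what can replace it when it is not? (Section 3.3)*

The answer depends on the average degree of the source graph and on whether the processor has defects.

### 3.1. Analytical setup

**Instances.** The Erdős–Rényi graph $\mathcal G(n,p)$ has $n$ nodes and contains each edge independently with probability $p$. We write $d=pn$. *With high probability* means with probability tending to one. A graph is *$k$-joined* if there is an edge between every two disjoint sets of $k$ nodes.

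**Lattice notation.** In Sections 3.1 and 3.2, the cells are identified with the vertices of a square lattice $\mathbb Z^2$, and distances are taken in the maximum norm. For a tree $T$ in this lattice, $|T|$ is its number of edges. For a finite vertex set $U$, $\partial U$ is the set of lattice edges with exactly one end in $U$.

**From chains to trees.** The lower bounds use the hardware only through the next statement.

> **Proposition 1.** Let $\phi$ embed a $k$-joined graph $H$ with $n\ge k$ nodes into a crossbar graph. Then there are lattice trees $T_v$, $v\in V(H)$, such that:
>
> (a) $1\le|T_v|\le s|\phi(v)|$;
>
> (b) each lattice edge lies in at most $c$ trees;
>
> (c) $T_u$ and $T_v$ share a vertex whenever $uv\in E(H)$;
>
> (d) after a translation, the set $W$ of nodes whose trees meet both coordinate axes has at least $n-4k$ elements.

*Proof.* Associate with each qubit the lattice path through its $s$ cells and the next cell in the positive direction of its line. This path has $s$ edges. The paths of two coupled qubits share a vertex, by condition 3 of Definition 2. The union of the paths of $\phi(v)$ is therefore connected. Let $T_v$ be a spanning tree of this union. Then (a) and (c) hold.

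A lattice edge belongs to the path of a qubit only if the qubit is parallel to the edge and meets the first of its two cells. At most $c$ qubits do so. Since chains are disjoint, (b) follows.

For (d), let $x_0$ be the least integer such that at least $k$ trees lie in the half-plane $x\le x_0$. Fewer than $k$ trees lie in $x<x_0$. Fewer than $k$ lie in $x>x_0$, by (c) and because $H$ is $k$-joined. Every other tree meets the line $x=x_0$. Apply the same argument to the second coordinate and move $(x_0,y_0)$ to the origin. ∎

We write $L=\sum_{v\in W}|T_v|$. By (a),

$$cL\le t\,n\,\mathrm{ACL}(\phi).\tag{1}$$

### 3.2. RQ1: How short can the chains of an embedding be?

**The cost of proximity.** The key estimate bounds the number of pairs of nearby trees by their total length. Its leading coefficient does not depend on the distance allowed.

> **Proposition 2.** Let $T_v$, $v\in W$, be at most $n$ lattice trees with $L$ edges in total. Suppose that each tree has an edge and meets both axes, and that each lattice edge lies in at most $c$ trees. For an integer $b\ge1$, let $N_b$ be the number of ordered pairs $(u,v)\in W^2$ with $\operatorname{dist}(T_u,T_v)\le b$. Then
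> $$N_b\le cL+\frac87\,n^2\left(\frac{18c(2b+1)}{n}\right)^{1/8}.$$

A tree that enters a tube around another tree must either leave the tube again or end inside it. The perimeter of the tube controls the first case, as in Steiner's formula for parallel sets. The second case is the difficulty, since chains may have many short branches. We remove these branches and average over the depth of removal, so that the length removed pays for the leaves that remain.

*Proof.* Let $T_v^\rho$ be the result of $\rho$ rounds of pruning, where one round deletes all vertices of degree at most one. Put

$$L_\rho=\sum_{v\in W}|T_v^\rho|,\qquad w_\rho=4\rho+2b+1.$$

In Steps 1–3, fix $\rho\ge0$ and write $w=w_\rho$.

*Step 1: small trees.* Call $v$ *small* if $T_v$ fits in a square of $w\times w$ lattice points, and *large* otherwise. A small tree meets both axes, so it contains a vertex $(0,y)$ with $|y|<w$. Each vertex lies in at most $4c$ trees, because every tree through it uses one of its four edges. Hence there are at most $8cw$ small nodes, and at most $16cwn$ ordered pairs involve one.

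A large tree contains a path with at least $w$ edges. Each pruning round shortens this path by at most two edges. Thus, for large $v$, the tree $T_v^\rho$ has at least three edges, and every vertex of $T_v$ is within distance $\rho$ of it. The next round removes one edge for each leaf. The large pruned trees therefore have at most $L_\rho-L_{\rho+1}$ leaves in total.

*Step 2: tubes.* For large $u$, let $U_u$ be the set of lattice points within distance $2\rho+b$ of $T_u^\rho$. It is the union of the $w\times w$ squares centered at the vertices of that tree. We claim that

$$|\partial U_u|\le 2|T_u^\rho|+4w.\tag{2}$$

Add the squares in an order in which each new center is adjacent to an earlier one. The first square has $4w$ boundary edges. When a square $S$ is added to the current union $U$, the set $U\cap S$ contains a rectangle with sides $w$ and $w-1$. A finite set has at least two boundary edges in each row and each column that it meets, so $|\partial(U\cap S)|\ge4w-2$. Submodularity of the edge boundary gives

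$$|\partial(U\cup S)|\le|\partial U|+|\partial S|-|\partial(U\cap S)|\le|\partial U|+2.$$

This proves (2).

*Step 3: counting at one scale.* Let $u,v$ be large with $\operatorname{dist}(T_u,T_v)\le b$. Then $T_v^\rho$ has a vertex in $U_u$, and this vertex lies on a path between two distinct leaves of $T_v^\rho$. Follow the path in both directions. In each direction we either cross $\partial U_u$ or end at a leaf inside $U_u$. Hence

$$\#\{\text{edges of }T_v^\rho\text{ in }\partial U_u\}+\#\{\text{leaves of }T_v^\rho\text{ in }U_u\}\ge2.\tag{3}$$

Sum (3) over all such ordered pairs. By (2), the first terms add up to at most $c(2L_\rho+4wn)$.

For the second terms, fix a leaf $z$. If $z\in U_u$, then $T_u$ meets the $w\times w$ square centered at $z$. Being large, $T_u$ uses one of the $4w$ boundary edges of that square. So $z$ lies in at most $4cw$ tubes, and the second terms add up to at most $4cw(L_\rho-L_{\rho+1})$.

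Divide by two and add the pairs from Step 1. Since also $N_b\le n^2$, we obtain

$$N_b\le c\bigl[L_\rho+2w_\rho(L_\rho-L_{\rho+1})\bigr]+\min\{n^2,\,18c\,w_\rho n\}.\tag{4}$$

*Step 4: averaging over scales.* Let $\theta_\rho=(w_0/w_\rho)^{1/8}$ and $\omega_\rho=\theta_\rho-\theta_{\rho+1}$. The weights $\omega_\rho$, $\rho\ge0$, are positive and sum to one. By concavity,

$$\frac{\theta_\rho}{\theta_{\rho+1}}=\Bigl(1+\frac4{w_\rho}\Bigr)^{1/8}\le1+\frac1{2w_\rho},$$

so $2w_\rho\omega_\rho\le\theta_{\rho+1}$. Therefore

$$\omega_\rho\bigl[L_\rho+2w_\rho(L_\rho-L_{\rho+1})\bigr]\le\theta_\rho L_\rho-\theta_{\rho+1}L_{\rho+1}.$$

The right-hand sides telescope to $L_0=L$.

For the last term of (4), put $X=n/(18c)$. We have $\omega_\rho=\frac18w_0^{1/8}\int_{w_\rho}^{w_{\rho+1}}x^{-9/8}\,dx$, and $\min\{1,x/X\}$ is nondecreasing in $x$. Thus

$$\sum_{\rho\ge0}\omega_\rho\min\Bigl\{1,\frac{w_\rho}X\Bigr\}\le\frac{w_0^{1/8}}8\int_0^\infty x^{-9/8}\min\Bigl\{1,\frac xX\Bigr\}\,dx=\frac87\Bigl(\frac{w_0}X\Bigr)^{1/8}.$$

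Multiplying (4) by $\omega_\rho$ and summing over $\rho$ completes the proof. ∎

**Coarse descriptions.** It remains to show that $N_b$ is close to $n^2$. There are too many embeddings for a direct union bound, so we record each tree at low resolution.

Tile the lattice by $b\times b$ *blocks*, indexed by $\mathbb Z^2$ so that block $(0,0)$ contains the origin. A *footprint* is a finite connected set of blocks that meets both axes of the block lattice. For $v\in W$, the set $F_v$ of blocks met by $T_v$ is a footprint.

> **Proposition 3.** There are at most $32^f$ footprints with $f$ blocks. If $\mathrm{ACL}(\phi)\le n/t$ and $b\le n$, then $\sum_{v\in W}|F_v|\le12n^2/b$.

*Proof.* A footprint with $f$ blocks contains a block $(0,y)$ with $|y|<f$. It is the set visited by some closed walk of $2(f-1)$ steps from that block. This leaves at most $(2f-1)16^{f-1}\le32^f$ possibilities.

A closed walk around $T_v$ has $2|T_v|$ positions. Cut it into at most $2|T_v|/b+1$ pieces of at most $b$ consecutive positions. Each piece meets at most four blocks, so $|F_v|\le8|T_v|/b+4$. By (1), $L\le n^2$. The sum is thus at most $8n^2/b+4n\le12n^2/b$. ∎

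**RQ1.1: Erdős–Rényi graphs.**

> **Theorem 1.** Let $0<p\le1$, $H\sim\mathcal G(n,p)$ and $d=pn$. With probability at least $1-2e^{-n}$, every embedding $\phi$ of $H$ into every crossbar graph with $c\le8$ satisfies
> $$\mathrm{ACL}(\phi)\ge\bigl(1-6d^{-1/9}\bigr)\frac nt.$$

*Proof.* We may assume $d>6^9$, since otherwise the bound is trivial. Set

$$k=\lceil2n\,d^{-1/2}\rceil,\qquad b=\lceil104\,n\,d^{-8/9}\rceil.$$

As $d\le n$, we have $k\le3nd^{-1/2}\le n/4$, $b\le n$, and $2b+1\le211\,nd^{-8/9}$. We exclude two events, neither of which depends on the target graph.

The first event is that $H$ is not $k$-joined. Its probability is at most $3^ne^{-pk^2}\le3^ne^{-4n}\le e^{-n}$.

For the second, define a *sketch* as an assignment of footprints to some subset of the nodes, with total size at most $S=\lfloor12n^2/b\rfloor$. There are at most $2^{S+n}$ choices for the sizes, with size zero for an unassigned node. By Proposition 3 and $n\le n^2/b$, the number of sketches is at most

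$$2^{S+n}32^S\le2^{73n^2/b}\le e^{51n^2/b}.$$

Call a sketch *separated* if at least $52n^2/(bp)$ unordered pairs of assigned nodes have disjoint footprints. For a fixed separated sketch, the probability that none of these pairs is an edge of $H$ is at most $e^{-52n^2/b}$. The second event is that this happens for some separated sketch. Its probability is at most $e^{-n^2/b}\le e^{-n}$.

Suppose that neither event occurs, and let $\phi$ be an embedding. We may assume $\mathrm{ACL}(\phi)\le n/t$. By Propositions 1 and 3, $(F_v)_{v\in W}$ is a sketch in which adjacent nodes have intersecting footprints. It is therefore not separated. Trees with intersecting footprints are within distance $b$, so

$$\frac{N_b}{n^2}\ge\Bigl(1-\frac{4k}n\Bigr)^2-\frac{104}{bp}\ge1-24d^{-1/2}-d^{-1/9}.\tag{5}$$

Since $18\cdot8\cdot211<4^8$, Proposition 2 and (1) give

$$\frac{N_b}{n^2}\le\frac{t\,\mathrm{ACL}(\phi)}n+\frac{32}7d^{-1/9}.$$

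Finally, $24d^{-1/2}\le\frac17d^{-1/9}$ for $d>6^9$, and $\frac17+1+\frac{32}7<6$. ∎

The restriction $c\le8$ serves only to fix the numerical constant.

Inequality (5) proves a coarse form of the explanation proposed in [5]. When $d\to\infty$, almost all pairs of chains in an embedding with ACL at most $n/t$ come within distance $o(n)$ of each other, whether or not their variables interact.

**RQ1.2: Deterministic graphs.** The leading term needs only a weak expansion property.

> **Theorem 2.** Fix $c$ and $s$. Let $H_n$ be a $k$-joined graph with $n$ nodes, where $k=o(n)$. Then every embedding of $H_n$ into a crossbar graph has $\mathrm{ACL}\ge(1-o(1))\,n/t$.

*Proof.* Assume $\mathrm{ACL}(\phi)\le n/t$. Fix $0<\delta<1$ and take $b=\lceil\delta n\rceil$. By Proposition 3, at most $\delta n$ nodes of $W$ have a footprint with more than $12/\delta^2$ blocks. Discard them. The remaining footprints take at most $K$ values, where $K$ depends only on $\delta$. Group the nodes by footprint and discard every group with fewer than $k$ members. At least $(1-\delta)n-(K+4)k$ nodes remain.

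Any two remaining groups are joined by an edge, so their footprints intersect. Hence every ordered pair of remaining nodes counts toward $N_b$. Proposition 2 and (1) yield

$$\frac{t\,\mathrm{ACL}(\phi)}n\ge(1-\delta)^2-\frac87(36c\delta)^{1/8}-o(1).$$

Let $n\to\infty$ and then $\delta\to0$. ∎

For complete graphs, Theorem 2 raises the coupler bound from $n/13$ to $n/12$ on Pegasus and from $n/18$ to $n/16$ on Zephyr, to leading order. It also applies to $d$-regular graphs whose nontrivial eigenvalues are at most $\lambda=o(d)$ in absolute value. By the expander mixing lemma, these graphs are $k$-joined for every $k>\lambda n/d$.

> **Summary RQ1.** A random graph of growing average degree needs at least $(1-o(1))\,n^2/t$ qubits, even if its density tends to zero. This holds for chains of any shape, processors of any size, and any additional couplers within the cells.

### 3.3. RQ2: When is Clique Embedding optimal, and what can replace it when it is not?

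**Intact processors.** For the upper bound we use Choi's triangle embedding [4] and remove the unused ends of its chains. Trimming a template in this way is a known technique [18]. We need its exact asymptotic effect on random graphs.

> **Theorem 3.** Fix $c\le8$ and $s$. Let $G_n$ be an intact crossbar graph of width at least $n$, and let $H\sim\mathcal G(n,p)$ with $p=p(n)$. Then
> $$\frac{\mathrm{ACL}^*(H,G_n)}{n/t}\to1\ \text{ in probability}\quad\Longleftrightarrow\quad pn\to\infty.$$
> If $p=d/n$ for a fixed $d>0$, a polynomial-time algorithm achieves $\mathrm{ACL}\le(\gamma(d)+o(1))\,n/t$ with high probability, where
> $$\gamma(d)=1-\frac2d+\frac{2(1-e^{-d})}{d^2}<1.$$

*Proof.* We return to the lattice of Definition 2 and translate the window so that it contains $\{1,\dots,n\}^2$. Label the nodes $1,\dots,n$. Let $i^-$ and $i^+$ be the least and greatest labels among $i$ and its neighbors. Let $\phi(i)$ consist of:

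- the horizontal qubits covering the points $(x,i)$ with $i^-\le x\le i$;
- the vertical qubits covering the points $(i,y)$ with $i\le y\le i^+$.

The chains are disjoint, and the two arms of $\phi(i)$ are coupled at $(i,i)$. An edge $ij$ with $i<j$ is represented at $(i,j)$. So $\phi$ is an embedding, and

$$|\phi(i)|\le(i^+-i^-)/t+4\le n/t+4.$$

Together with Theorem 1, this proves the convergence when $pn\to\infty$.

Now let $p=d/n$. The quantity $i-i^-$ counts the $j<i$ for which $i$ has a neighbor in $\{1,\dots,j\}$. Hence

$$\frac1{n^2}\,\mathbb E\sum_i(i-i^-)=\frac1{n^2}\sum_{j=1}^{n-1}(n-j)\bigl(1-(1-p)^j\bigr)\longrightarrow\int_0^1(1-x)(1-e^{-dx})\,\mathrm dx=\frac{\gamma(d)}2.$$

The variables $i-i^-$ depend on disjoint sets of edges and lie in $[0,n]$. Their sum has variance at most $n^3$, so it equals $(\gamma(d)/2+o(1))n^2$ with high probability. By symmetry, the same holds for $\sum_i(i^+-i)$. This gives the stated ACL, and the integral shows that $\gamma(d)<1$.

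If $pn$ does not tend to infinity, then $p\le d/n$ along a subsequence for some fixed $d$. Deleting edges cannot increase $\mathrm{ACL}^*$. Along that subsequence, the ratio is therefore at most $\gamma(d)+o(1)$ with high probability. ∎

**Broken processors.** The chains of [3, 14, 15] consist of one horizontal and one vertical run of qubits. This restriction is severe at a constant defect rate.

> **Proposition 4.** Delete each qubit of a Chimera, Pegasus or Zephyr graph of width $D$ independently with fixed probability $q>0$. With high probability, every embedding of $K_n$ whose chains are unions of two straight runs has $n=O(q^{-1}\log D)$.

*Proof.* There are $O(D^2)$ runs of $\lceil3q^{-1}\ln D\rceil$ qubits, and each survives with probability at most $D^{-3}$. With high probability none survives. By coupler counting, each chain contains a run of at least $(n-3)/(2\Delta-4)$ qubits. ∎

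Linear size can be recovered by reserving a few lines for detours. Routing around random defects is a classical subject in VLSI design [19], and bounding flows by counting dual paths is a standard method in percolation [20]. Here both the clique size and the qubit count must stay close to their defect-free values.

> **Theorem 4.** Fix $t$ and $\Delta$. There are constants $C,q_0>0$ such that the following holds for each fixed $0<q\le q_0$. Take an intact crossbar graph with qubit length $t$, width $D$ and maximum degree at most $\Delta$. Delete each qubit and each coupler independently with probability at most $q$. With high probability as $D\to\infty$, a polynomial-time algorithm embeds $K_n$ into the remaining graph with
> $$n\ge(1-C\sqrt q)\,D\qquad\text{and}\qquad\mathrm{ACL}\le(1+C\sqrt q)\,\frac nt.$$

*Proof.* Assign each coupler to one of its ends. Call a qubit *dead* if it, or a coupler assigned to it, has been deleted, and *live* otherwise. Qubits are dead independently, each with probability at most $q'=(\Delta+1)q$. Every coupler between live qubits works. We use only couplers between crossing or consecutive qubits.

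Translate the window to $\{0,\dots,D-1\}^2$ and set

$$\ell=\lceil q^{-1/2}\rceil,\qquad h=\ell\lceil\sqrt D\rceil,\qquad m=\Bigl\lfloor\frac{D-1}h\Bigr\rfloor,\qquad\varepsilon=128e^2(t+1)^2(\ell+1)q'.$$

Then $\varepsilon=O(\sqrt q)$. Choose $q_0$ so that $\ell\ge2$ and $\varepsilon\le1/2$.

*Step 1: strips.* Call a row or column a *service line* if its coordinate is divisible by $\ell$, and *ordinary* otherwise. For $1\le i\le m$, let $\Gamma_i$ be the plane grid formed by:

- the ordinary rows with $(i-1)h+t\le y\le ih-t$;
- the service columns with $0\le x\le ih$.

Its number of rows $g$ does not depend on $i$, and $h(1-1/\ell)-2t\le g\le h$.

For an edge $\xi$ of $\Gamma_i$, let $Q(\xi)$ be the set of qubits that lie along the line of $\xi$ and meet the closed segment $\xi$. Each $Q(\xi)$ is connected and has at most $\ell+1$ elements. Each qubit belongs to at most $t+1$ of these sets. If $\xi$ and $\xi'$ share an end, then $Q(\xi)\cup Q(\xi')$ is connected.

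The *horizontal strip* $A_i$ is the union of the sets $Q(\xi)$. Its qubits lie strictly between heights $(i-1)h$ and $ih$. A *traversal* of $A_i$ is a path of live qubits in $A_i$ from a qubit meeting $x=0$ to a qubit meeting $x=ih$.

Define the *vertical strip* $A'_j$ and its traversals in the same way, using the ordinary columns with $(j-1)h+t\le x\le jh-t$ and the service rows with $(j-1)h\le y\le mh$. Horizontal strips use ordinary rows and service columns, while vertical strips use ordinary columns and service rows. The $2m$ strips are therefore pairwise disjoint.

*Step 2: each strip has at least $(1-\varepsilon)g$ disjoint traversals.* Suppose this fails for $A_i$. By Menger's theorem, some set $Z$ of fewer than $(1-\varepsilon)g$ live qubits meets every traversal. Call $\xi$ *blocked* if $Q(\xi)$ contains a qubit that is dead or in $Z$. Then $\Gamma_i$ has no left-to-right path of unblocked edges. By planar duality, some path of faces runs from below the grid to above it and crosses only blocked edges, each at most once.

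Let this path cross $\alpha$ horizontal and $\beta$ vertical edges. Choose one blocking qubit for each crossed edge, and let $Y$ be the set of chosen qubits. Every row is crossed, so $Y$ contains at least $g$ horizontal qubits. Since a qubit accounts for at most $t+1$ edges,

$$|Y|\ge g+\frac\beta{t+1},\qquad|Y|\ge\frac\alpha{t+1}.$$

Let $B$ be the number of dead qubits in $Y$. Then $B\ge|Y|-(1-\varepsilon)g\ge\varepsilon|Y|$, and so

$$B\ge\varepsilon g,\qquad\beta\le(t+1)B,\qquad\alpha\le(t+1)B/\varepsilon.\tag{6}$$

We count the possible sets of $B$ dead qubits. Index the faces by their column and row numbers, extending the grid columns to subdivide the regions above and below. List the dead qubits in the order in which they were first chosen. For each, record the face that the path leaves at that crossing.

There are at most $D^2$ choices for the first recorded face. The successive changes in column number have total absolute value at most $\beta$, and those in row number at most $\alpha$. For $R\ge1$, the number of integer vectors of length $B$ with $\ell_1$-norm at most $RB$ is at most

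$$2^B\binom{\lfloor RB\rfloor+B}{B}\le(4eR)^B.$$

Given its face, each qubit has at most $4(\ell+1)$ possibilities. By (6), the number of lists is at most

$$D^2\left(\frac{64e^2(t+1)^2(\ell+1)}\varepsilon\right)^B=D^2(2q')^{-B}.$$

A fixed list of $B$ distinct qubits is entirely dead with probability at most $(q')^B$. Summing over $B\ge\varepsilon g$, the strip fails with probability at most $2D^22^{-\varepsilon g}$. The same bound holds for vertical strips. Since $g$ has order $\sqrt D$, all $2m$ strips succeed with high probability.

*Step 3: assembling the chains.* Find $\lceil(1-\varepsilon)g\rceil$ disjoint traversals in each strip by a maximum-flow computation. Pair those of $A_i$ with those of $A'_i$ arbitrarily, and take the union of each pair as a chain.

Let $j\le i$ and consider the square $[(j-1)h,jh]\times[(i-1)h,ih]$. The lattice points covered by any traversal of $A_i$ contain a left-to-right path of this square. Those covered by any traversal of $A'_j$ contain a bottom-to-top path. The two paths share a point. The two qubits that cover it in these traversals are distinct, because the strips are disjoint. They are therefore perpendicular and, being live, joined by a working coupler.

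The case $j=i$ shows that each chain is connected. The cases $j\le i$ show that any two chains are adjacent. We have embedded $K_n$ with

$$n=m\lceil(1-\varepsilon)g\rceil\ge(1-\varepsilon)(1-1/\ell)(1-o(1))\,D.$$

*Step 4: counting qubits.* The strip $A_i$ contains at most $h(ih/t+2)$ horizontal qubits and at most $(ih/\ell+1)h/t$ vertical qubits. Summing over $i$, and doing the same for the vertical strips, gives at most $(1+1/\ell+o(1))D^2/t$ qubits. Since $\varepsilon+1/\ell=O(\sqrt q)$, both claimed bounds follow. ∎

The treewidth of $P_M$ is at most $12M-4$ [16], so it has no clique minor with more than $12M-3$ nodes. The clique in Theorem 4 is thus within a factor $1-O(\sqrt q)$ of the largest possible on Pegasus.

For a smaller $n$ tending to infinity, apply the theorem to a window of width $\lceil n/(1-C\sqrt q)\rceil$ and keep the $n$ shortest chains. Theorem 1 applies to the broken graph $G$ as well. Hence, if $pn\to\infty$ and $n\le(1-C\sqrt q)D$, then on each of the three topologies, with high probability,

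$$(1-o(1))\frac nt\le\mathrm{ACL}^*\bigl(\mathcal G(n,p),G\bigr)\le\bigl(1+O(\sqrt q)\bigr)\frac nt.$$

> **Summary RQ2.** On intact processors, CE is asymptotically optimal for Erdős–Rényi graphs exactly when the average degree tends to infinity. For bounded degree, trimming improves it by a constant factor. At a small constant defect rate, straight runs embed only cliques of logarithmic size, while routing through service lines comes within a factor $1+O(\sqrt q)$ of the optimal ACL at linear size.

## 4. Final Remarks and Future Directions

The two research questions have the following answers.

- **RQ1:** The optimal ACL of a random graph with growing average degree is $(1+o(1))\,n/12$ on intact Pegasus, whatever its density. A density plateau, observed for Minorminer in [5], is thus also a property of the optimum. The fraction $2^{n(1-\mathrm{ACL})}$ of states without broken chains, studied in [5], is $2^{-(1+o(1))n^2/12}$ even for the best embedding.

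- **RQ2:** The worst-case baseline of [5] is asymptotically the best possible on these instances. To leading order, the room for improving any embedding algorithm equals its gap to CE. On Erdős–Rényi graphs, constant-factor gains over CE require bounded degree or defective hardware, and Theorems 3 and 4 give gains in both settings.

Two directions remain open.

The first is quantitative. The bound of Theorem 1 is positive only for $d>6^9$, and the value of $q_0$ given by our proof is far below current defect rates. Useful certificates for present processors will need much sharper estimates. For large fixed $d$, the greatest relative saving over CE lies between about $2/d$ and $6d^{-1/9}$, and its true order is not determined here. We also do not know whether the $\sqrt q$ overhead of Theorem 4 is necessary.

The second concerns algorithms and hardware. The construction in Theorem 4 gives a valid embedding from whatever traversals it finds, so it could be tested on actual working graphs with tuned values of $\ell$ and $h$. For hardware design, the optimal constant depends only on the qubit length $t$. Additional short-range couplers within a cell, such as the odd couplers of Pegasus and Zephyr, do not change it. It would be useful to know which couplers between different cells do.

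## References

[1] E. Lobe, A. Lutz, Minor embedding in broken Chimera and Pegasus graphs is NP-complete, arXiv:2110.08325.

[2] J. Cai, W. G. Macready, A. Roy, A practical heuristic for finding graph minors, arXiv:1406.2741.

[3] K. Boothby, A. D. King, A. Roy, Fast clique minor generation in Chimera qubit connectivity graphs, Quantum Inf. Process. 15 (2016), arXiv:1507.04774.

[4] V. Choi, Minor-embedding in adiabatic quantum computation: II. Minor-universal graph design, Quantum Inf. Process. 10 (2011), arXiv:1001.3116.

[5] A. Gómez-Tejedor, E. Osaba, E. Villar-Rodriguez, Addressing the minor-embedding problem in quantum annealing and evaluating state-of-the-art algorithm performance, arXiv:2504.13376.

[6] S. Zbinden, A. Bärtschi, H. Djidjev, S. Eidenbenz, Embedding algorithms for quantum annealers with Chimera and Pegasus connection topologies, ISC High Performance (2020).

[7] Y. Sugie et al., Minor-embedding heuristics for large-scale annealing processors with sparse hardware graphs of up to 102,400 nodes, arXiv:2004.03819.

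[8] K. Jayathilake, C. Brumley, T. Smith, R. Ayanzadeh, ChainForge: Characterizing embedding as the bottleneck in quantum annealer workloads, arXiv:2608.15961.

[9] V. Gilbert, J. Rodriguez, S. Louise, Benchmarking quantum annealers with near-optimal minor-embedded instances, arXiv:2405.01378.

[10] Y. Wang, M. Chen, Z. Wu, J. Liu, S. Zhang, Z. Shao, Infeasibility aware large language models for combinatorial optimization, arXiv:2604.01455.

[11] F. T. Leighton, New lower bound techniques for VLSI, Math. Systems Theory 17 (1984).

[12] C. Lee, J. Lee, S. Oum, Rank-width of random graphs, J. Graph Theory 70 (2012).

[13] I. Tomon, A sharp threshold phenomenon in string graphs, arXiv:1908.05550.

[14] C. Klymko, B. D. Sullivan, T. S. Humble, Adiabatic quantum programming: minor embedding with hard faults, Quantum Inf. Process. 13 (2014).

[15] E. Lobe, L. Schürmann, T. Stollenwerk, Embedding of complete graphs in broken Chimera graphs, arXiv:2012.12720.

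[16] K. Boothby, P. Bunyk, J. Raymond, A. Roy, Next-generation topology of D-Wave quantum processors, arXiv:2003.00133.

[17] K. Boothby, A. D. King, J. Raymond, Zephyr topology of D-Wave quantum processors, D-Wave Technical Report (2021).

[18] T. D. Goodrich, B. D. Sullivan, T. S. Humble, Optimizing adiabatic quantum program compilation using a graph-theoretic framework, Quantum Inf. Process. 17 (2018).

[19] J. W. Greene, A. El Gamal, Configuration of VLSI arrays in the presence of defects, J. ACM 31 (1984).

[20] G. Grimmett, H. Kesten, First-passage percolation, network flows and electrical resistances, Z. Wahrsch. Verw. Gebiete 66 (1984).

## Appendix A. D-Wave topologies as crossbar graphs

This appendix uses D-Wave's coordinate names, with $u=0$ for vertical qubits and $u=1$ for horizontal ones. In each placement below, the external couplers join exactly the consecutive qubits on a line.

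**Chimera [3].** Represent each $K_{4,4}$ unit cell by the four rows and four columns of a $4\times4$ cell. The couplers within a unit cell join exactly the crossing pairs. Thus $c=4$, $s=1$ and $D=4M$.

**Pegasus [16].** The qubits are $(u,w,k,z)$ with $0\le w<M$, $0\le k<12$ and $0\le z<M-1$. Each has a shift $\sigma(u,k)\in\{2,6,10\}$, with $\sigma(u,2j)=\sigma(u,2j+1)$. Place the qubit on line $12w+k$, covering the $12$ positions that start at $12z+\sigma(u,k)$.

The internal couplers join $(0,w,k,z)$ to

$$\bigl(1,\ z+[j<\sigma(0,k)],\ j,\ w-[k<\sigma(1,j)]\bigr),\qquad0\le j<12,$$

where brackets denote indicators. These are exactly the crossing pairs. The odd couplers join $(u,w,2j,z)$ to $(u,w,2j+1,z)$, and these two qubits meet the same $2\times2$ cells. All shifts are even, so Definition 2 holds with $c=2$ and $s=6$. Every line is covered from position $10$ to position $12M-11$, which gives $D=12M-20$.

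**Zephyr [17].** The qubits are $(u,w,k,j,z)$ with $0\le w\le2M$, $0\le k<4$, $j\in\{0,1\}$ and $0\le z<M$. Place the qubit on line $8w+2k+j$, covering the $16$ positions that start at $16z+8j$.

An internal coupler joins $(0,w,k,j,z)$ to $(1,w',k',j',z')$ when

$$w'\in\{2z+j,\ 2z+j+1\}\quad\text{and}\quad w\in\{2z'+j',\ 2z'+j'+1\}.$$

These are exactly the crossing pairs. The odd couplers join $(u,w,k,0,z)$ to $(u,w,k,1,z)$ and to $(u,w,k,1,z-1)$. Each such pair meets a common $8\times8$ cell, so Definition 2 holds with $c=8$ and $s=2$. Every line is covered from position $8$ to position $16M-1$, which gives $D=16M-8$.
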